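# A short proof of the structure theorem for tight spans of totally split-decomposable metrics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huber, Koolen and Moulton proved that the tight span of a totally split-decomposable metric is obtained from its Buneman complex by replacing certain 4-cubes with rhombic dodecahedra. We give a short, self-contained proof that uses only basic facts about faces of polyhedra. The main step constructs an octahedral split system directly from two points of the Buneman complex that have the same image in the tight span.

## 1. Introduction

### Splits

Let $X$ be a finite set and write $\bar A=X\setminus A$. A *split* is a partition $A|\bar A$ of $X$ into two nonempty sets, called its *sides*. Fix a nonempty set $\mathcal S$ of splits with positive weights. From now on, "side" means a side of a split in $\mathcal S$, and $\alpha_A=\alpha_{\bar A}$ is the weight of $A|\bar A$. Let $d(x,y)$ be the total weight of the splits separating $x$ from $y$.

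The system $\mathcal S$ is *weakly compatible*, and $d$ is then called *totally split-decomposable* [1], if the following holds.

> **(W)** If each of three sides has a point outside the other two, then the three sides have no common point.

Equivalently, no four points are split into two pairs in all three possible ways. Taking complements in (W) gives:

> **(W′)** If each two of three sides have a common point outside the third, then the three sides cover $X$.

Two distinct splits are *compatible* if a side of one is contained in a side of the other, and *incompatible* otherwise. A *component* of $\mathcal S$ is a connected component of the graph on $\mathcal S$ that joins incompatible splits.

Four splits form an *octahedral* system if they have sides $A_1,\dots,A_4$, one from each split, such that every point of $X$ lies in exactly two of the $A_i$ and all six *parts* $X_{ij}=A_i\cap A_j$ are nonempty. The usual definition takes six parts $1,\dots,6$ and the splits $123|456$, $234|561$, $345|612$, $135|246$. Choosing the sides $123$, $561$, $345$, $246$ shows that the two definitions agree.

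### The two complexes

The *tight span* $T$ is the complex of bounded faces of
$$P=\{f\in\mathbb R^X: f(x)+f(y)\ge d(x,y)\text{ for all }x,y\in X\}.$$

Let $H$ be the set of nonnegative functions $\phi$ on the sides that satisfy $\phi(A)+\phi(\bar A)=\alpha_A$. It is a cube, and its smallest face containing $\phi$ is
$$[\phi]=\{\psi\in H:\operatorname{supp}\psi\subseteq\operatorname{supp}\phi\}.$$
Two sides $A,A'$ *clash* if they cover $X$ and have a common point, that is, if $\bar A\subsetneq A'$. Clashing sides belong to distinct compatible splits. The *Buneman complex* $B=B(\mathcal S)$ is the subcomplex of $H$ consisting of those $\phi$ whose support contains no clashing pair.

Define the affine map
$$\kappa:H\to\mathbb R^X,\qquad \kappa(\phi)=\sum_A\phi(A)\,\mathbf 1_A .$$
This is the map $\kappa$ of [12], with the coordinates on $H$ doubled.

We identify a complex with the union of its cells. A *cut vertex* is a vertex whose removal disconnects this union. A *block* is a maximal connected subcomplex that has no cut vertex of its own. The words "cube" and "rhombic dodecahedron" refer to combinatorial types.

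**Theorem** (Huber, Koolen and Moulton [12, Theorems 15 and 18, and Section 7]). *Let $\mathcal S$ be weakly compatible.*

**(a)** *The complex $B$ has exactly one block $B_K\cong B(K)$ for each component $K$. The assignment $B_K\mapsto T_K:=\kappa(B_K)$ is a bijection from the blocks of $B$ to the blocks of $T$.*

**(b)** *If $K$ is not octahedral, then $\kappa:B_K\to T_K$ is an isomorphism of polytopal complexes.*

**(c)** *Every octahedral subsystem $K\subseteq\mathcal S$ is a component. Its block $B_K$ is a 4-cube, and $T_K$ is a cell of $T$ that is a rhombic dodecahedron. No other cell of $T$ is a rhombic dodecahedron.*

**(d)** *For $K\ne L$ we have $T_K\cap T_L=\kappa(B_K\cap B_L)$. If $K$ is octahedral, other blocks can meet $B_K$ only at six distinguished vertices, which $\kappa$ maps to the six vertices of degree four of $T_K$.*

Thus $T$ is obtained from $B$ by replacing each octahedral 4-cube with a rhombic dodecahedron.

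### Previous work

Split decomposition is due to Bandelt and Dress [1]. Polyhedral treatments were given by Hirai [9] and by Herrmann and Joswig [8]. Dress, Huber and Moulton proved that $\kappa(B)=T$ [3], and that $\kappa$ is an isomorphism when there is no octahedral subsystem [6]. Huber, Koolen and Moulton showed that every cell of $T$ is a cube or a rhombic dodecahedron [11]. Pavón [13] adapted their arguments to infinite spaces.

The only proof of the full theorem that I know is the one in [12], and later work such as [7] quotes the result from there. In addition to its own arguments, that proof uses:

- the surjectivity theorem of [3];
- the classification of weakly compatible, pairwise incompatible systems as strictly circular or octahedral [4];
- injectivity of $\kappa$ for strictly circular systems [6];
- the correspondence of maximal cells, gates, and cell-decomposability [11];
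- the theory of tight spans of antipodal metrics [10];
- a criterion for affine maps to induce isomorphisms of complexes [5];
- the description of the blocks of the Buneman graph [2].

### What is new

The contribution of this paper is a proof of the whole theorem that assumes none of these results. There are two main simplifications.

1. Lemma 3 builds an octahedral system directly from any failure of injectivity. The classification in [4], circular systems, gates and antipodal metrics are then not needed.
2. Lemma 2 isolates octahedral systems by counting vertices of an octahedron. This replaces the case analysis of [12, Theorem 1].

The remaining lemmas are known or routine. We prove them too, so the argument is complete from the definitions. Weak compatibility is assumed everywhere except in Section 4.

## 2. The projection

Call a pair $x,y$, possibly with $x=y$, *tight* for $f\in P$ if $f(x)+f(y)=d(x,y)$. The smallest face of $P$ containing $f$ is defined by these equations. All members of $P$ are nonnegative, so this face is bounded if every point lies in a tight pair. If $x$ lies in no tight pair, the face contains the ray $f+t\mathbf 1_{\{x\}}$, $t\ge0$. Hence, for $f\in P$,
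$$f\in T\iff\text{every point of $X$ lies in a pair that is tight for $f$}.\tag{1}$$

For $\phi\in H$ and $f=\kappa(\phi)$, summing over the splits gives
$$f(x)+f(y)-d(x,y)=2\sum_{A\ni x,y}\phi(A).$$
Therefore $\kappa(H)\subseteq P$, and
$$x,y\text{ is tight for }\kappa(\phi)\iff\text{no side in $\operatorname{supp}\phi$ contains both $x$ and $y$}.\tag{2}$$

The following lemma is known from [3, 11, 12]. The four-point inequality in its proof goes back to [1].

**Lemma 1.** *We have $T\subseteq\kappa(H)$ and $\kappa^{-1}(T)=B$. Moreover, $\kappa$ maps each maximal cell of $B$ onto a cell of $T$.*

*Proof.* Let $f$ be a vertex of $P$. We claim that every split $A|\bar A$ in $\mathcal S$ has a side containing no tight pair. Suppose instead that $x,x'\in A$ and $y,y'\in\bar A$ are tight pairs. By weak compatibility, after exchanging $y$ and $y'$ if necessary, no split in $\mathcal S$ separates $\{x,y\}$ from $\{x',y'\}$. Every split then contributes at least as much to $d(x,y)+d(x',y')$ as to $d(x,x')+d(y,y')$, and $A|\bar A$ contributes strictly more. So
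$$f(x)+f(x')+f(y)+f(y')=d(x,x')+d(y,y')<d(x,y)+d(x',y'),$$
which contradicts $f\in P$. This proves the claim.

Let $\phi\in H$ put the whole weight of each split on a side containing no tight pair. By (2), every pair that is tight for $f$ is tight for $\kappa(\phi)$. Since $f$ is a vertex, $\kappa(\phi)=f$. Thus the convex set $\kappa(H)$ contains all vertices of $P$, and so it contains $T$.

Next let $\phi\in H$ be arbitrary. By (1) and (2), $\kappa(\phi)\notin T$ if and only if $X$ is covered by a family of sides in $\operatorname{supp}\phi$ that have a common point. In a minimal such cover, each side has a point outside the others, so by (W) there are exactly two sides. Such a cover therefore exists if and only if $\operatorname{supp}\phi$ contains a clashing pair. Hence $\kappa^{-1}(T)=B$.

Finally, let $[\phi]$ be a maximal cell of $B$, and let $C$ be a cell of $T$ containing $\kappa(\phi)$. Since $C$ is a face of $P$ and $\kappa(H)\subseteq P$, the set $\kappa^{-1}(C)$ is a face of $H$. It contains $\phi$ and lies in $B$, so it equals $[\phi]$. As $C\subseteq\kappa(H)$, we get $\kappa([\phi])=C$. ∎

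## 3. Octahedral systems

**Lemma 2.** *If $K\subseteq\mathcal S$ is octahedral, then every split in $\mathcal S\setminus K$ has a side contained in one of the six parts of $K$. Consequently $K$ is a component.*

*Proof.* Let $O$ consist of one point from each part. Regard $O$ as the vertex set of an octahedron, in which the points from $X_{ij}$ and $X_{kl}$ are opposite when $\{i,j,k,l\}=\{1,2,3,4\}$. The eight sides of $K$ meet $O$ in its eight triangles.

*Any side $C$ that contains an edge $uv$ of $O$ contains a triangle.* To see this, let $u,a,w,b$ be the neighbours of $v$ in cyclic order. Consider $C$ and the two sides of $K$ that give the triangles $vaw$ and $vwb$. All three contain $v$. If $a,b\notin C$, the points $u,a,b$ show that these sides violate (W).

It follows that $|C\cap O|\ne2$ for every side $C$. Indeed, $C\cap O$ cannot be an edge, and if it were an opposite pair, then $\bar C\cap O$ would contain an edge but no triangle. By complementation, $|C\cap O|\ne4$. If $|C\cap O|=3$, then $C\cap O$ contains an edge and so is a triangle.

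Now fix $C$ and vary $O$. Changing one point of $O$ changes $|C\cap O|$ by at most one. So this number is always at most $1$, always at least $5$, or always equal to $3$. In the first case $C$ lies in one part, and in the second $\bar C$ does. In the third case $C$ is a union of three parts that form a triangle, so it is a side of $K$.

Thus the splits outside $K$ are compatible with those in $K$. The four splits in $K$ are pairwise incompatible, so $K$ is a component. ∎

**Lemma 3.** *Let $\phi,\psi\in B$ be distinct, with $\kappa(\phi)=\kappa(\psi)$. Then some split on which $\phi$ and $\psi$ differ belongs to an octahedral subsystem of $\mathcal S$.*

*Proof.* Put $f=\kappa(\phi)\in T$. The line through $\phi$ and $\psi$ meets $H$ in a segment, which lies in $\kappa^{-1}(f)\subseteq B$. Replace $\phi$ and $\psi$ with the ends of this segment. This does not change the set of splits on which they differ. Since the segment cannot be extended beyond $\phi$, some side $A$ satisfies
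$$\phi(A)=0<\psi(A).$$

By (2) for $\psi$, the side $A$ contains no pair that is tight for $f$. So by (2) for $\phi$, any one or two points of $A$ lie in a common member of $\operatorname{supp}\phi$. But no member of $\operatorname{supp}\phi$ contains all of $A$, because it would clash with $\bar A\in\operatorname{supp}\phi$.

Let $Y$ be a minimal subset of $A$ that is contained in no member of $\operatorname{supp}\phi$. Then $|Y|\ge3$. Choose distinct $y_1,y_2,y_3\in Y$. By minimality there are $A_1,A_2,A_3\in\operatorname{supp}\phi$ with $Y\setminus A_i=\{y_i\}$. By (W′), these three sides cover $X$.

Put $A_4=\bar A$, and use (1) to choose $z_i$ such that the pair $y_i,z_i$ is tight. For $\{i,j,k\}=\{1,2,3\}$, the sides $A_j$, $A_k$ and $A$ contain $y_i$ but contain no tight pair, so they miss $z_i$. Hence, among $A_1,\dots,A_4$,
$$y_i\text{ lies exactly in }A_j\text{ and }A_k,\qquad z_i\text{ lies exactly in }A_i\text{ and }A_4 .$$

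So each two of the four sides have a common point outside the other two. Any three of them therefore satisfy the hypotheses of both (W) and (W′), which means that they have no common point and cover $X$. Thus every point of $X$ lies in exactly two of $A_1,\dots,A_4$. The four splits form an octahedral system containing $A|\bar A$. ∎

## 4. Blocks

This section holds for arbitrary split systems. It recovers the description of the blocks of $B$ from [2], using standard arguments about median complexes. We will twice use the following immediate observation:
$$\text{if }A\subsetneq A'\text{ and }\bar A\subsetneq A'',\text{ then }A'\text{ and }A''\text{ clash}.\tag{3}$$

**Lemma 4.** *The complex $B$ is connected and has an edge. If $\mathcal S$ has only one component, then $B$ has no cut vertex.*

*Proof.* First, any clash-free choice of coordinates on some of the splits extends to a point of $B$. Indeed, by (3), the two sides of a further split cannot both clash with sides already in the support. Put its whole weight on a side that does not, and continue.

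Second, any distinct $\phi,\psi\in B$ are joined by a path in $B$ that fixes every coordinate on which they agree. Take a side $A$, maximal under inclusion, with $\phi(A)>\psi(A)$. Move weight from $A$ to $\bar A$ until the two points agree on this split. Only $\bar A$ can enter the support. If it clashed with some $A'\in\operatorname{supp}\phi$, then $A\subsetneq A'$, so $\psi(A')\ge\phi(A')>0$ by maximality. Since also $\psi(\bar A)>0$, this would contradict $\psi\in B$. So the move stays in $B$, and repeating it gives the path.

For $S=A|\bar A$, put $W_S=\{\phi\in B:\phi(A)=\phi(\bar A)\}$. By the first fact, $W_S$ is nonempty, and it meets $W_{S'}$ whenever $S$ and $S'$ are incompatible. By the second, $B$ and every $W_S$ are connected. In particular $B$ has an edge, and every point of $B$ lies in a cell of positive dimension.

If $\mathcal S$ has one component, then $\bigcup_S W_S$ is connected. This set contains no vertex, and it contains the centre of every cell of positive dimension. Each such cell stays connected when a vertex is removed, and hence so does $B$. ∎

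Let $K$ be a component and let $S\in\mathcal S\setminus K$. For each $S'\in K$, some side of $S$ is properly contained in a side of $S'$. By (3), this side of $S$ is unique, and it is the same for two incompatible splits $S',S''\in K$. It is therefore the same for all of $K$. We call it the *$K$-small* side of $S$, and define the subcomplex
$$B_K=\{\phi\in B:\phi(A)=\alpha_A\text{ for every $K$-small side }A\}.$$

**Lemma 5.** *Restriction to the coordinates of $K$ is an isomorphism $B_K\to B(K)$. Every cell of $B$ on which some coordinate of $K$ is nonconstant lies in $B_K$.*

*Proof.* Take a $K$-small side, and a second side that is $K$-small or belongs to $K$. The two are contained in sides of a single split of $K$, at least one of them properly, so they do not cover $X$. Hence each point of $B(K)$ extends uniquely to a point of $B_K$.

If a coordinate of $K$ is nonconstant on a cell $[\phi]$, then both sides of some split of $K$ lie in $\operatorname{supp}\phi$. For each $K$-small side $A$, one of these two sides clashes with $\bar A$. So $\phi(\bar A)=0$, and $[\phi]\subseteq B_K$. ∎

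By Lemmas 4 and 5, each $B_K$ is connected, has an edge and has no cut vertex. Every point of $B$ lies in a cell of positive dimension, so $B=\bigcup_K B_K$.

Let $r_K:B\to B_K$ send $\phi$ to the point of $B_K$ with the same $K$-coordinates. This map is the identity on $B_K$. It is constant on $B_L$ for $L\ne K$, because the $K$-coordinates are constant there. The next lemma now shows that the $B_K$ are the blocks of $B$. We will also apply it to $T$.

**Lemma 6.** *Let a polytopal complex $C$ be a union of subcomplexes $C_K$, each of which is connected, has an edge and has no cut vertex. Suppose that for each $K$ there is a map $r_K:C\to C_K$ that is the identity on $C_K$ and constant on each $C_L$ with $L\ne K$. Then $|C_K\cap C_L|\le1$ for $K\ne L$, and the $C_K$ are exactly the blocks of $C$.*

*Proof.* The first assertion is immediate, and it shows that no $C_K$ contains another. It remains to show that every connected subcomplex $D$ without a cut vertex lies in some $C_K$. We may assume that $D$ has an edge, say in $C_K$.

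Suppose that $p\in D\setminus C_K$, and put $v=r_K(p)$. Let $U$ be the union of those $C_L$, $L\ne K$, that $r_K$ maps to $v$. Let $V$ be the union of the others, including $C_K$. Then $U\cup V=C$ and $U\cap V\subseteq\{v\}$, and both $U$ and $V$ meet $D\setminus\{v\}$. Since $D$ is connected, the subcomplex $D\cap U\cap V$ equals $\{v\}$. So $v$ is a cut vertex of $D$, a contradiction. ∎

## 5. Proof of the theorem

Every point of $B_K$ lies in a cell on which some coordinate of $K$ is nonconstant. By Lemma 5, $B_K$ is therefore a union of maximal cells of $B$. By Lemma 1, the sets $T_K=\kappa(B_K)$ are subcomplexes of $T$, and they cover $T$. We also have:

> **(F)** Any two distinct points of $B$ with the same image under $\kappa$ lie in a common block $B_M$ with $M$ octahedral.

Indeed, their midpoint lies in $B$ by Lemma 1, and its smallest cell contains both points. By Lemmas 3 and 2, some coordinate of an octahedral component $M$ is nonconstant on this cell. By Lemma 5, the cell lies in $B_M$.

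**Proof of (b).** Let $K$ be non-octahedral. Distinct blocks of $B$ share at most one point, so (F) shows that $\kappa$ is injective on $B_K$. By Lemma 1, it maps each maximal cell of $B_K$ affinely and bijectively onto a cell of $T$. It therefore maps faces onto faces, and is an isomorphism $B_K\to T_K$.

**Proof of (c).** Let $K$ be octahedral, with sides $A_1,\dots,A_4$ as in the definition. It is a component by Lemma 2. No two of its sides clash, so $B_K$ is a 4-cube. This cube is a maximal cell of $B$, so $T_K$ is a cell of $T$. In the coordinates $t_i=\phi(A_i)\in[0,\alpha_{A_i}]$ on $B_K$,
$$\kappa(\phi)=\text{const}+\sum_{i=1}^4t_iu_i,\qquad u_i=\mathbf 1_{A_i}-\mathbf 1_{\bar A_i}.$$

For $\{i,j,k,l\}=\{1,2,3,4\}$, the function $\sum_m c_mu_m$ takes the value $c_i+c_j-c_k-c_l$ on $X_{ij}$. So the only linear relation among the $u_i$, up to scaling, is
$$u_1+u_2+u_3+u_4=0.\tag{4}$$
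Hence $T_K$ is a Minkowski sum of four segments in a 3-dimensional space, any three of which have independent directions. Such a polytope is a rhombic dodecahedron. Every other cell of $T$ is a proper face of one of these, or is a cube by (b).

**Proof of (a).** The blocks of $B$ were found in Section 4. By (b) and (c), each $T_K$ is connected, has an edge and has no cut vertex. The rule
$$\kappa(\phi)\mapsto\kappa(r_K(\phi)),\qquad\phi\in B,$$
gives a well-defined map $T\to T_K$ by (F), because $r_K$ is the identity or a constant on each $B_M$. This map is the identity on $T_K$ and is constant on $T_L$ for $L\ne K$. By Lemma 6, the $T_K$ are distinct and are exactly the blocks of $T$.

**Proof of (d).** Let $K$ be octahedral. For $\{i,j,k,l\}=\{1,2,3,4\}$, let $v_{ij}$ be the vertex of $B_K$ that puts full weight on $A_i,A_j,\bar A_k,\bar A_l$. These are the six distinguished vertices.

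By (4), a linear functional $\ell$ can take any values with sum zero on $u_1,\dots,u_4$. If these values are $1$ on $u_i,u_j$ and $-1$ on $u_k,u_l$, then $v_{ij}$ is the unique maximizer of $\ell\circ\kappa$ on $B_K$. So $\kappa(v_{ij})$ is a vertex of $T_K$ and has no other preimage in $B_K$. The twelve facets of $T_K$ are given by the functionals whose values are the permutations of $(1,-1,0,0)$, and $\kappa(v_{ij})$ lies on exactly four of them. Thus the points $\kappa(v_{ij})$ are the six vertices of degree four.

Let $L\ne K$ be another component. By Lemma 2, a split of $L$ has a side $C$ contained in some part $X_{kl}$. The sides $A_i,A_j,\bar A_k,\bar A_l$ then lie in $\bar C$, so they are $L$-small. Hence $B_K\cap B_L\subseteq\{v_{ij}\}$.

Finally, let $K\ne L$ be arbitrary components, and suppose that $\phi\in B_K$ and $\psi\in B_L$ have the same image. If $\phi\ne\psi$, then by (F) both lie in an octahedral block $B_M$. At least one of them also lies in a different block, so it is a distinguished vertex of $B_M$. But the image of such a vertex has no other preimage in $B_M$, a contradiction. So $\phi=\psi$, and $T_K\cap T_L=\kappa(B_K\cap B_L)$. ∎
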